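# Conformal invariance and renewal determine the outer boundaries of non-simple CLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheffield characterized $\mathrm{CLE}_{\kappa'}$, $4<\kappa'<8$, by five properties, one of which says that a partly explored loop is completed by an SLE curve. We show that the other four already force the outer boundaries of the loops to be those of a $\mathrm{CLE}_{\kappa'}$, and that they do not determine the loops themselves. As a consequence, the Sheffield–Werner characterization extends to simple loops that may touch each other and the boundary.

## 1 Introduction

### 1.1 Overview

The interfaces of many planar lattice models have a simple spatial Markov property. If one reveals the loops that touch an arc of the boundary, then what is left of the domain contains a fresh sample of the same model. It is natural to ask whether this **renewal property**, together with conformal invariance, determines the possible scaling limits.

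For disjoint simple loops that avoid the boundary, the corresponding question was answered by Sheffield and Werner [SW]. Conformal invariance and a Markov property that conditions only on entire loops characterize $\mathrm{CLE}_\kappa$ for $8/3<\kappa\le4$. Their proof relies on disjointness.

For loops that touch the boundary, the basic result is Theorem 5.4 of Sheffield [She]. It characterizes $\mathrm{CLE}_{\kappa'}$, $4<\kappa'<8$, by conformal invariance, boundary intersection, local finiteness, a conformal Markov property, and renewal. That $\mathrm{CLE}_{\kappa'}$ has these properties depended on a conjecture, later proved by Miller and Sheffield [MS1, MS3]. The fourth property assumes that a partly explored loop is completed by an SLE curve. The characterization of $\mathrm{CLE}_{\kappa'}$ in an annulus [GMQ] also takes the SLE description as an input, and we know of no earlier characterization in this range that does not.

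We will remove the fourth property. Theorem 2.1 states that the other four force the outer boundaries of the loops to be those of $\mathrm{CLE}_{\kappa'}$ for some $\kappa'\in(4,8)$. The restriction to outer boundaries is necessary, because the outer boundaries of $\mathrm{CLE}_{\kappa'}$ form a second ensemble with the same four properties. We also deduce that, if disjointness is dropped from the axioms of [SW], these ensembles are the only new examples (Corollary 6.1).

### 1.2 Outline

Section 2 states the theorem and studies the intensity measure $M$ of the boundary-touching loops. Intensity measures of CLE loops were studied earlier in [KW, ACSW].

Section 3 shows that $M$ satisfies conformal restriction with some central charge $c$. We count pairs consisting of a large and a very small loop in the two possible orders. This is in the spirit of the commutation relations of [Dub2] and the Ward identities of [FW]; see [MP] for a classification of smooth restriction functions. No smoothness is assumed here.

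Section 4 identifies one arc of an outer boundary as an $\mathrm{SLE}_\kappa(\kappa-2)$. It uses the uniqueness of generalized restriction measures, due to Cai and Gao [CG] for $0<c\le1$, Cai [Cai] for $-2\le c<0$, and Xie [Xie] for all $c\le1$. Lemmas 4.1 and 4.2 are versions of Xie's results, and we include their short proofs.

Section 5 identifies the entire outer boundary. Its first step adapts an idea of [SW], where two arcs of a loop are decoupled by conditioning on avoidance events. Section 6 completes the proof, and Section 7 lists open problems.

## 2 Loop ensembles with the renewal property

### 2.1 Definitions and main theorem

Let $\overline{\mathbb H}$ be the closure of the upper half-plane in the Riemann sphere, with boundary $\partial\mathbb H=\mathbb R\cup\{\infty\}$. A **loop** is a closed curve in $\overline{\mathbb H}$, up to reparametrization, that **surrounds** (has non-zero winding number about) at least one point of $\mathbb H$. The **filling** of a continuum $K\subset\overline{\mathbb H}$ consists of all points that cannot be joined to the lower half-plane without meeting $K$. The points of $K\cap\partial\mathbb H$ are the **contacts** of $K$.

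Let $\Gamma$ be a random countable collection of loops. For closed $I\subset\partial\mathbb H$, let $\Gamma_I$ be the set of loops meeting $I$. A component of $\mathbb H\setminus\bigcup\Gamma_I$ is **free** if no loop of $\Gamma_I$ surrounds it.

**Theorem 2.1.** *Suppose that $\Gamma$ has the following properties.*

1. **Conformal invariance:** *its law is invariant under conformal automorphisms of $\mathbb H$.*
2. **Boundary intersection:** *with positive probability some loop meets $\partial\mathbb H$. Almost surely, no loop covers $\partial\mathbb H$ or visits a point of $\partial\mathbb H$ twice.*
3. **Local finiteness:** *almost surely, for each $\varepsilon>0$, only finitely many loops of spherical diameter greater than $\varepsilon$ meet $\partial\mathbb H$.*
4. **Renewal:** *for each proper closed arc $I$, given $\Gamma_I$, the remaining loops are distributed as independent copies of $\Gamma$ mapped conformally to the free components.*

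*Then almost surely the filling of each loop lies in a maximal one. There is a unique $\kappa'\in(4,8)$ such that the collection of maximal fillings has the same law as for $\mathrm{CLE}_{\kappa'}$.*

Apart from the convention that a loop surrounds something, these hypotheses follow from properties 1, 2, 3 and 5 of [She, Theorem 5.4]. By local finiteness, $\partial\mathbb H\cup\bigcup\Gamma_I$ is locally connected, so the conformal maps in the renewal property extend continuously to $\overline{\mathbb H}$. We use standard facts about prime ends and locally connected continua [Pom]. From now on $\Gamma$ satisfies 1–4.

### 2.2 Clusters and pockets

Let $I$ be a closed arc or a point, and let $\mathcal A\subset\Gamma_I$. Call the components of $\partial\mathbb H\setminus(I\cup\bigcup\mathcal A)$ **bases**.

**Lemma 2.2.** *Let $O$ be a component of $\mathbb H\setminus\bigcup\mathcal A$ that no loop of $\mathcal A$ surrounds. Then $\partial O\cap(\partial\mathbb H\setminus I)$ is at most one point, or lies in the closure of one base. Each of its points corresponds to a single prime end of $O$.*

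*Proof.* Suppose that $x_1,x_2,x_3$ lie in this order on $\partial\mathbb H\setminus I$, with $x_1,x_3\in\partial O$ and $x_2$ on some $\gamma\in\mathcal A$. Join $x_1$ to $x_3$ in $O$, and close this path through the lower half-plane. The loop $\gamma$ has points on both sides of the resulting Jordan curve. It can meet the curve only at $x_1$ and $x_3$, once each, so it crosses at both. Then $\gamma$ surrounds $O$, a contradiction. This proves the first claim.

If $x\in\partial\mathbb H\setminus I$ corresponded to two prime ends, a Jordan curve in $O\cup\{x\}$ would enclose a point of some $\gamma\in\mathcal A$. To reach $I$, that loop would have to visit $x$ twice. ∎

**Lemma 2.3.** *A fixed point of $\partial\mathbb H$ almost surely lies on no loop. Almost surely, the contact sets of any two loops are equal or disjoint.*

*Proof.* The number of loops through $\infty$ that meet $\{|z|\le r\}$ is finite and monotone in $r$. Its law does not depend on $r$, so it is almost surely constant in $r$. Thus every loop through $\infty$ passes through $0$, and likewise through every rational point. It would then cover $\partial\mathbb H$, which is excluded.

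By this fact, renewal and Lemma 2.2, loops outside $\Gamma_I$ almost surely meet $\partial\mathbb H$ only in bases. If $\gamma$ has a contact that is not on $\gamma'$, apply this to a rational arc $I$ meeting $\gamma$ but not $\gamma'$. ∎

A **cluster** is the filling of the union of all loops having a given non-empty contact set. It is a locally connected continuum, and we let it remember its loops. The components of $\partial\mathbb H\setminus K$ are the **gaps** of the cluster $K$. The components of $\mathbb H\setminus K$ are its **pockets**. Each pocket is simply connected and borders exactly one gap.

Applying renewal successively extends it to finite unions $I$ of closed arcs, including $I=\partial\mathbb H$. A cluster $K$ disjoint from $I$ is the filling of the image of a cluster $K^O$ of the copy in some free component $O$. Pockets of $K^O$ whose gaps lie in a base are pockets of $K$. If $K^O$ meets $\partial O$ only in bases, then $K^O$ and $K$ coincide.

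### 2.3 The intensity measure

**Lemma 2.4.** *For disjoint closed arcs $I,J$, the number $N(I,J)$ of clusters meeting both has a finite exponential moment.*

*Proof.* The probability $p(I,J)=\mathbb P(N(I,J)\ge1)$ is a non-increasing function of the extremal distance between the arcs. By Lemma 2.3 and local finiteness, it tends to $0$ as $I$ shrinks to a point. Subdividing $I$, we may assume that $p(I,J)<1$.

Cut $I$ into $m$ equal arcs and reveal the loops meeting them in order. After each step, at most one base meets both $I$ and $J$, since such a base contains the arc from the far end of $I$ to $J$. In the corresponding free component, the extremal distance between the remaining parts of $I$ and $J$ is at least the original one. So the conditional probability that another cluster meets both arcs is at most $p(I,J)$.

The number of steps that find such a cluster is therefore dominated by a geometric variable. It converges to $N(I,J)$ as $m\to\infty$, because distinct clusters have disjoint contact sets. ∎

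Let $M$ be the intensity measure of the clusters with at least two contacts. Let $U$ be the intensity measure of pairs $(K,P)$, where $K$ is such a cluster and $P$ is one of its pockets. A superscript $O$ denotes the conformal image of a measure in the domain $O$.

Write $(a,b)$ for the positively oriented gap of $P$, and put $\Pi(a,b)=(a-b)^{-2}$. Möbius invariance and Lemma 2.4 give
$$U=C\iint U_{a,b}\,\Pi(a,b)\,da\,db,$$
where $C<\infty$ and $(U_{a,b})$ is a Möbius equivariant family of probability measures.

Suppose that $[a,b]$ is disjoint from $I$. If it lies in a base of a free component $O$ of $\Gamma_I$, put $\Pi_I(a,b)=\psi'(a)\psi'(b)/(\psi(a)-\psi(b))^2$, with $\psi:O\to\mathbb H$ conformal. Otherwise put $\Pi_I(a,b)=0$. This is a boundary Poisson kernel, so $\Pi_I\le\Pi$. The inequality is strict when $\Gamma_I\ne\emptyset$, which has positive probability. Given $\Gamma_I$, the pairs $(K^O,P)$ with $K\cap I=\emptyset$ and with such a gap have intensity
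$$C\,U^O_{a,b}\,\Pi_I(a,b)\,da\,db. \tag{2.1}$$

The next lemma will rule out several degenerate possibilities.

**Lemma 2.5.** *Let $\mathcal C$ be a Möbius invariant class of clusters whose members almost surely have at most two contacts. Suppose that $K\in\mathcal C$ implies $K^O\in\mathcal C$, and that the converse holds when $K^O$ meets $\partial O$ only in a base. Then almost surely no cluster belongs to $\mathcal C$.*

*Proof.* The contact pairs of members with two contacts have intensity $C_0\Pi$, with $C_0<\infty$. If both contacts of such a $K$ avoid $I$, then $K\cap I=\emptyset$ and $K^O$ has no further contacts. Renewal gives $C_0\Pi=C_0\mathbb E\Pi_I$, so $C_0=0$.

Thus every member has one contact. By renewal, at most one cluster has a loop surrounding $i$. Let $p$ be the probability that this cluster exists and belongs to $\mathcal C$. By rotation invariance, its contact lies in an arc $J$ with probability $p\,\omega(J)$, where $\omega$ is harmonic measure from $i$.

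Take $I$ disjoint from $J$. Renewal shows that the same probability equals $p\,\mathbb E\,\omega_I(J)$, where $\omega_I$ is harmonic measure in $\mathbb H\setminus\bigcup\Gamma_I$. Since $\mathbb E\,\omega_I(J)<\omega(J)$, we get $p=0$. The same holds for every rational point in place of $i$, and every loop surrounds one. ∎

Applying the lemma to the class of all clusters shows that $C>0$.

**Proposition 2.6.** *Under the Palm distribution at a cluster $K$ with at least two contacts, the other loops meeting $\partial\mathbb H$ are distributed as those meeting $\partial\mathbb H$ in independent copies of $\Gamma$ in the pockets of $K$.*

*Proof.* Let $F(K)$ be bounded, and zero unless $K$ meets two given disjoint arcs and given real points $y_1,\dots,y_k$ lie in distinct gaps. Let $P_j$ be the pocket at $y_j$. Let $x$ be the leftmost contact of $K$, and $I_n$ the dyadic interval of length $2^{-n}$ containing $x$.

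Let $P_j^n$ be the free component of $\Gamma_{I_n}$ bordering $y_j$, and $\Gamma_j^n$ the set of loops meeting its base. Choose $\varphi_j^n:\mathbb H\to P_j^n$ conformal, sending $(0,\infty)$ to the base and $1$ to $y_j$. Define $\varphi_j:\mathbb H\to P_j$ similarly. Applying renewal to each dyadic interval and summing gives, for bounded $G$,
$$\mathbb E\sum_K F(K)\,G\big((\Gamma_j^n)_j\big)=\mathbb E\sum_KF(K)\,G\big((\varphi_j^n(\Gamma_j'))_j\big).$$
Here the $\Gamma'_j$ are independent copies of the set of loops meeting $(0,\infty)$.

No other cluster contains $x$, so the loops of $\Gamma_{I_n}$ that do not belong to $K$ shrink to $x$. By Lemma 2.2, $x$ corresponds to at most one prime end of $P_j$. Hence $\varphi_j^{-1}(P_j^n)$ contains the complement of a shrinking half-disc, and $\varphi_j^n\to\varphi_j$ uniformly on $\overline{\mathbb H}$. Also, $\Gamma_j^n$ converges to the set of loops meeting the gap of $P_j$.

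Take $G$ continuous for vague convergence of loop configurations and let $n\to\infty$. Lemma 2.4 provides the domination. ∎

## 3 The central charge

### 3.1 Hulls and loop measure

A **hull** is a compact set $A\subset\overline{\mathbb H}$ such that $A\cap\partial\mathbb H$ is a point or a proper arc and $\mathbb H\setminus A$ is simply connected. Let $\Lambda(K,A)$ be the Brownian loop measure of the loops in $\mathbb H$ that meet both $K$ and $A$. For $c\in\mathbb R$, put
$$k_A(K)=\mathbf 1_{K\cap A=\emptyset}\exp\big(\tfrac c2\Lambda(K,A)\big).$$

For real $w\notin K$, let $S_K(w)$ be the Schwarzian derivative at $w$ of a conformal map from the component of $\mathbb H\setminus K$ bordering $w$ onto $\mathbb H$. For a Loewner chain $(A_t)$ with $\partial_tg_t=2/(g_t-W_t)$ that avoids $K$, we have [LSW, LW]
$$\Lambda(K,A_t)=-\frac13\int_0^tS_{g_s(K)}(W_s)\,ds. \tag{3.1}$$

If hulls $A_n$ decrease to $A$, then the normalized conformal maps converge locally uniformly off $A$, and $\Lambda(K,A_n)\downarrow\Lambda(K,A)$ for $K$ disjoint from $A$. Testing against continuous functions that vanish near $A$ shows that identities of the form $k_A\sigma=z(A)\,\sigma^{\mathbb H\setminus A}$ pass to such limits, with $z(A_n)\to z(A)$. Every bounded hull is a decreasing limit of **polygonal hulls**, bounded by polygonal crosscuts with rational vertices. These are terminal hulls of Loewner chains with continuous driving functions.

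### 3.2 Counting two clusters

**Proposition 3.1.** *There is $c\in\mathbb R$ such that, for every hull $A$, the restriction of $M^{\mathbb H\setminus A}$ to clusters disjoint from $A$ equals $k_AM$.*

*Proof.* Give compact sets with real contacts the metric
$$d_H(K,K')+d_H(K\cap\mathbb R,K'\cap\mathbb R),$$
where $d_H$ is Hausdorff distance. A **test function** is a bounded Lipschitz function that vanishes unless $K$ lies in a fixed compact subset of $\mathbb C$ and $\operatorname{diam}(K\cap\mathbb R)\ge\varepsilon$, for some fixed $\varepsilon>0$.

Let $\psi,\tilde\psi$ be conformal near this compact set, real on $\mathbb R$, and close to the identity. By Lemma 2.4,
$$|M(F\circ\psi^{-1})-M(F\circ\tilde\psi^{-1})|\le C_F\sup|\psi-\tilde\psi|. \tag{3.2}$$

*Step 1: a differentiable test function.* Let $\theta_t$ be the local flow of the vector field $z^3$. Take a test function $G_0\ge0$ with $M(G_0)>0$. By (3.2), $t\mapsto M(G_0\circ\theta_t^{-1})$ is Lipschitz near $0$. Choose a small $t_0$ at which it is differentiable, and put $G=G_0\circ\theta_{t_0}^{-1}$. Then $M(G)>0$ and, for some $\beta\in\mathbb R$,
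$$M(G\circ\theta_t^{-1})=M(G)+\beta t+o(t).$$

*Step 2: commutation.* Let $F$ be a test function whose compact set avoids $w\in\mathbb R$, and put $G_\delta(L)=G((L-w)/\delta)$. Apply Proposition 2.6 to $\mathbb E\sum_{K,L}F(K)G_\delta(L)$, first at $K$ and then at $L$. For small $\delta$ this gives
$$\int F(K)\,M^{\mathbb H\setminus K}(G_\delta)\,M(dK)=\int G_\delta(L)\,M^{\mathbb H\setminus L}(F)\,M(dL), \tag{3.3}$$
where the inner measures are taken in the relevant pockets.

Normalize the map $\psi$ from the pocket of $K$ at $w$ onto $\mathbb H$ so that
$$\psi(w+z)=z+S_K(w)z^3/6+O(z^4).$$
The error is uniform in $K$, since $\psi$ extends by reflection to a univalent meromorphic function on a fixed disc about $w$. Thus $\psi(w+\delta z)/\delta=\theta_{\delta^2S_K(w)/6}(z)+O(\delta^3)$. Step 1 and (3.2) give, uniformly in $K$,
$$M^{\mathbb H\setminus K}(G_\delta)=M(G)+\tfrac\beta6\delta^2S_K(w)+o(\delta^2).$$

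Let $g_{\delta,L}$ be the hydrodynamically normalized map of the unbounded pocket of $w+\delta L$. Away from $w$,
$$g_{\delta,L}(z)=z+\frac{\delta^2\operatorname{hcap}(L)}{z-w}+O(\delta^3).$$
Subtracting $M(F)M(G)$ from both sides of (3.3), we obtain
$$\int G(L)\big[M(F\circ g_{\delta,L}^{-1})-M(F)\big]M(dL)=\tfrac\beta6\delta^2M\big(F\,S_\cdot(w)\big)+o(\delta^2). \tag{3.4}$$

*Step 3: integration.* Put $c=-2\beta/M(G\cdot\operatorname{hcap})$. We may assume that $A=A_T$ is the terminal hull of a Loewner chain. Let $F$ be a test function whose compact set avoids $A$, and put
$$F_t=F\circ g_t^{-1},\qquad u(t)=M(F_t)=M^{\mathbb H\setminus A_t}(F).$$
By (3.2), $u$ is Lipschitz.

Suppose that $u$ is differentiable at $t$. The map $g_{t+s}\circ g_t^{-1}$ has the form $z+2s/(z-W_t)+o(s)$. By (3.2), every map of this form changes $M(F_t)$ by $su'(t)+o(s)$. Applying (3.4) to $F_t$ at $w=W_t$ therefore gives
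$$u'(t)=-\tfrac c6M\big(F_t\,S_\cdot(W_t)\big).$$

Test functions determine measures. Hence the restrictions $m_t$ of $M^{\mathbb H\setminus A_t}$ to clusters avoiding $A$ satisfy
$$m_t=m_0+\int_0^tV_s\,m_s\,ds,\qquad V_s(K)=-\tfrac c6S_{g_s(K)}(W_s).$$
On the support of a test function, $V_s$ is bounded and the $m_s$ have bounded mass. Gronwall's inequality in total variation gives $m_T=\exp(\int_0^TV_s\,ds)\,m_0$. By (3.1), this is $k_AM$. ∎

## 4 The law of a pocket

### 4.1 One-sided restriction

Let $\mathcal R$ be the set of simply connected domains $R\subset\mathbb H$ that contain a neighbourhood in $\mathbb H$ of $(0,\infty)$. A **right hull** is a hull whose contacts lie in $(0,\infty)$. For such a hull, let $\Phi_A:\mathbb H\setminus A\to\mathbb H$ be conformal with $\Phi_A(0)=0$ and $\Phi_A(z)\sim z$ at infinity.

We identify $R$ with the closed set $\overline{\mathbb H}\setminus(R\cup(0,\infty))$ when we write $k_A(R)$ or push a law $\sigma$ forward by $\Phi_A^{-1}$ to obtain $\sigma^{\mathbb H\setminus A}$. If $R$ is a pocket of $K$, then $k_A(R)=k_A(K)$.

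Apply Proposition 3.1 to pairs $(K,P)$ and disintegrate over $(a,b)$. For almost every $(a,b)$ and all polygonal hulls with contacts in $(a,b)$, the measure $k_AU_{a,b}$ is $U_{a,b}^{\mathbb H\setminus A}$ times the ratio of the Poisson kernels of $\mathbb H\setminus A$ and $\mathbb H$. Fix one such pair, pass to decreasing limits, and send the pair to $(0,\infty)$. For every right hull we get
$$k_A\,U_{0,\infty}=\Phi_A'(0)\,U_{0,\infty}^{\mathbb H\setminus A}. \tag{4.1}$$

We will use three facts about $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ from $0$ to $\infty$, with force points $0^-$ and $0^+$. Here $\kappa\in(0,4]$ and all weights exceed $-2$.

**(S1)** It is a simple curve. It hits $(-\infty,0)$ if and only if $\rho_1<\kappa/2-2$, and then does so arbitrarily close to $0$ and to $\infty$. The analogous statement holds on the right [MS1, WaW].

**(S2)** Let $\sigma_\rho$ be the law of the domain to the right of $\mathrm{SLE}_\kappa(\rho;0)$. With $c=(3\kappa-8)(6-\kappa)/(2\kappa)$,
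$$k_A\sigma_\rho=\Phi_A'(0)^{h(\rho)}\sigma_\rho^{\mathbb H\setminus A},\qquad h(\rho)=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa}$$
for every right hull [Dub1, WeW, Qia]. Note that $\kappa\mapsto c$ is a bijection from $(0,4]$ to $(-\infty,1]$. Also, $h$ increases from $0$ to $\infty$ on $(-2,\infty)$, with $h(\kappa-2)=1$.

**(S3)** Suppose that $\eta'$ is an $\mathrm{SLE}_\kappa(\rho_1;\rho+2)$ and that, given $\eta'$, the curve $\eta$ is an $\mathrm{SLE}_\kappa(\rho;0)$ in the domain to its right. Then $\eta$ is an $\mathrm{SLE}_\kappa(\rho_1+\rho+2;0)$. This is the description of two ordered flow lines [MS1], or level lines when $\kappa=4$ [WaW].

### 4.2 Undoing a random composition

Let $\mathcal S$ be the set of univalent self-maps $f$ of $\mathbb C\setminus(-\infty,0]$ that are real on $(0,\infty)$ and satisfy $f(1)=1$ and $f'(1)>0$. Write $f(1+z)=1+\sum_{k\ge1}f_kz^k$. Then $f_1\le1$, with equality only for the identity, and $|f_k|\le kf_1$. So expectations of polynomials in the coefficients determine a law on $\mathcal S$.

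Suppose that a simply connected domain $R\subset\mathbb H$ borders an interval $(a,b)$ with $1\in(a,b)\subset(0,\infty)$. Let $f_R\in\mathcal S$ be the reflected conformal map from $\mathbb H$ onto $R$ that sends $(0,\infty)$ to $(a,b)$. Koebe's theorem gives $f_R'(1)\le4(1-a)$, and
$$\iint_{0<a<1<b}(1-a)\,\Pi(a,b)\,da\,db<\infty. \tag{4.2}$$

**Lemma 4.1** (cf. [Xie, Section 2])**.** *Let $\nu$ be a non-zero measure on $\mathcal S$ with $\int g_1\,\nu(dg)<\infty$. For every polynomial $p$ in the coefficients without constant term, there is another such polynomial $q$ with*
$$\int q(f\circ g)\,\nu(dg)=p(f)\qquad\text{for all }f\in\mathcal S.$$
*Moreover, $\int|q(f\circ g)|\,\nu(dg)$ is bounded in $f$.*

*Proof.* The integrability follows from $|(f\circ g)_k|\le kg_1$. The coefficient $(f\circ g)_k$ is $g_1^kf_k$ plus a linear combination of $f_1,\dots,f_{k-1}$. Give $f_k$ weight $k$. Integration then sends a monomial of weight $n\ge1$ to $\int g_1^n\,d\nu$ times itself, plus non-constant monomials of smaller weight. This triangular map has positive diagonal entries, so it is invertible. ∎

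**Lemma 4.2** ([Xie, Theorem 1.1(a)])**.** *Let $c\le1$. A law $\sigma$ on $\mathcal R$ is determined by the function $Z(A)=\sigma(k_A)$ on right hulls. If $Z(A)=\Phi_A'(0)^h$, then the mean of $f_R'(1)$ is a strictly decreasing function of $h$, equal to $1$ at $h=0$.*

*Proof.* Sample $0<a<1<b$ from $\Pi(a,b)\,da\,db$. Then sample an $\mathrm{SLE}_\kappa(\kappa-2)$ from $a$ to $b$, with force point on the side facing $(a,b)$. Let $g\in\mathcal S$ map $\mathbb H$ onto the domain below the curve, and let $A_g$ be the closure of that domain. The resulting measure $\nu$ satisfies the hypothesis of Lemma 4.1, by (4.2).

By (S2) with $h=1$, the image of $\nu$ under $g\mapsto f_R\circ g$ is $k_{A_g}(R)\,\nu(dg)$. Fubini's theorem gives
$$\int p(f_R)\,\sigma(dR)=\int q(g)\,Z(A_g)\,\nu(dg).$$
This proves the first claim. For the second, take $p(f)=f_1$ and $q(g)=g_1/\int g_1\,d\nu$. ∎

### 4.3 Identifying the pockets

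**Proposition 4.3.** *We have $c\le1$. For the corresponding $\kappa\in(0,4]$, the pocket $P$ has law $\sigma_{\kappa-2}$ under $U_{0,\infty}$.*

*Proof.* We use a loop-soup comparison of the kind used in [WeW, CG]. Suppose that $c>1$, and fix a right hull $A$ with non-empty interior. Take a Brownian loop soup of intensity $c/2$, and keep the finitely many loops of spherical diameter greater than $\delta$. Let $A_\delta$ be the right hull generated by $A$ and the loops connected to it by chains of these loops.

Fix $R\in\mathcal R$ with $A\subset R\cup(0,\infty)$. Construct $A'$ in the same way from the loops that stay in $R$. Given these loops, with probability at least $\exp(-\frac c2\Lambda(\mathbb H\setminus R,A'))$ no other loop meets $A'$, and then $A_\delta=A'$. Thus $\mathbb E\,k_{A_\delta}(R)\ge1$. Integrating and using (4.1), we get
$$0<U_{0,\infty}(K\cap A=\emptyset)\le\mathbb E\,\Phi_{A_\delta}'(0).$$

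The right side is the probability that an independent Brownian excursion from $0$ to $\infty$ avoids $A_\delta$ [LSW]. For $c>1$, all loops of the soup are connected to each other ([SW]; see [Lup] for the normalization). Both $A$ and the excursion almost surely meet some loop. So the right side tends to $0$ with $\delta$, a contradiction.

The second statement follows from (4.1), (S2) and Lemma 4.2. ∎

In particular, every pocket of a cluster with at least two contacts is a Jordan domain. It is bounded by its gap and by a simple crosscut of $\mathbb H$, which we call its **chord**.

**Lemma 4.4.** *Almost surely every cluster is a closed Jordan disc. In the renewal property, $K^O$ is mapped homeomorphically onto $K$.*

*Proof.* A cluster is a closed Jordan disc if and only if it has no cut point. Let $K$ have at least two contacts. Its loops remain connected when a contact is removed, so any cut point $z$ lies in $\mathbb H$. Then $z$ is a multiple prime end of the complement of $K$. Hence there is a crosscut $\zeta$ of $\mathbb H$, with endpoints in gaps, that meets $K$ only at $z$ and has points of $K$ on both sides.

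The endpoints of $\zeta$ cannot lie in the same gap. Otherwise $\zeta\setminus\{z\}$ would lie in one pocket. The closed Jordan disc on the other side of its chord contains $K$, and remains connected when $z$ is removed. So $K\setminus\{z\}$ would lie on one side of $\zeta$.

Suppose that, with positive probability, a cluster with at least three contacts has a cut point. One of the two closed arcs between the endpoints of $\zeta$ contains at least two contacts. By Möbius invariance, with positive probability some $K^O$ is such a cluster, placed so that this arc lies in a base and all other contacts lie outside the closed base. Viewed in $\mathbb H$, the cluster $K$ has at least two contacts, and both endpoints of $\zeta$ lie in the same gap. This is impossible.

So clusters that are not Jordan discs have at most two contacts. If $K^O$ is a Jordan disc, then its image remains connected when any point is removed, so $K$ is a Jordan disc too. Lemma 2.5 now proves the first statement.

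For the second, let $O$ border a base. A point of $\mathbb H$ corresponding to two prime ends of $O$ would be a cut point of a revealed cluster. Together with Lemma 2.2, this shows that the map onto $\overline O$ is injective on $K^O$. ∎

## 5 The law of a cluster

### 5.1 Decoupling two arcs

For a pair $(K,P)$ with gap $(a,b)$, let $\eta$ be the chord of $P$, and let $\eta'$ be the complementary arc of $\partial K$. Let $D$ be the Jordan domain bounded by $\eta'$ and the gap. For $x$ in the gap, let $X_x$ be the image of $P$ and of the loops of $K$ under the conformal map $(D,a,x,b)\to(\mathbb H,0,1,\infty)$.

Under $U_{0,\infty}$, write $X=X_1$ and $R=f_D^{-1}(P)$. Then
$$f_P=f_D\circ f_R. \tag{5.1}$$

**Proposition 5.1.** *Under $U_{0,\infty}$, the variable $X$ is independent of $D$, and its law is invariant under dilations.*

*Proof.* Let $Q$ be the law of $X$. Fix a finite union $I$ of closed arcs, a real point $x$, an event $E$, and a bounded function $Y$ of $\Gamma_I$. Let $\chi$ be bounded, with compact support in the set of pairs with $a<x<b$ and $[a,b]\cap I=\emptyset$. By Lemma 4.4, $X_x$ is the same for $K$ and for $K^O$. Thus (2.1) gives
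$$\mathbb E\sum_{(K,P)}\chi(a,b)\mathbf 1_{K\cap I=\emptyset}\,Y\,\mathbf 1_{X_x\in E}=Q(E)\;\mathbb E\sum_{(K,P)}\chi(a,b)\mathbf 1_{K\cap I=\emptyset}\,Y.$$

Now sample from $U_{a,b}$ and add independent copies of $\Gamma$ in the pockets. By Proposition 2.6, for almost every $(a,b)$ and all rational $x\in(a,b)$, the variable $X_x$ is independent of each event
$$\{K\cap I=\emptyset,\ \Gamma_I\in\cdot\,\},$$
where $I$ is a finite union of rational arcs in $J=\partial\mathbb H\setminus[a,b]$. These events form a $\pi$-system. The $\sigma$-algebra $\mathcal G$ that they generate determines $K\cap J$ and all other clusters meeting $J$. So $X_x$ is independent of $\mathcal G$. Fix such $a,x,b$.

We next recover the pockets of $K$ along $J$. Fix $y_1,\dots,y_k\in J$, and work on the $\mathcal G$-measurable event that they lie in distinct gaps, with pockets $P_1,\dots,P_k$. For each $j$, use Möbius coordinates in which $J=(0,\infty)$ and $y_j=1$.

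Let $\nu$ be the measure describing $f_P$ under $U$, restricted to gaps with $0<a<1<b<\infty$. By (4.2), Lemma 4.1 applies to $\nu$. Given polynomials $p_j$ without constant term, let $q_j$ be as in that lemma, and put
$$T_j=\sum q_j(f_{P'}).$$
The sum runs over pockets $P'$ of other clusters whose gap contains $y_j$ and is compactly contained in the gap of $P_j$.

Each $T_j$ is $\mathcal G$-measurable. Given $K$ and its loops, the $T_j$ are independent and integrable, with means
$$\int q_j(f_{P_j}\circ g)\,\nu(dg)=p_j(f_{P_j}).$$
Hence conditioning on $X_x\in E$ does not change the expectation of $\prod_jp_j(f_{P_j})$ on our event. It follows that $X_x$ is independent of all the pockets along $J$, and these determine $D$. Möbius invariance gives the first claim.

Under $U_{0,\infty}$, each $X_x$ therefore has law $Q$ and is independent of $D$. It is the image of $X$ under dilation by $1/f_D^{-1}(x)$. Fix a typical $D$ and let $x$ range over the positive rationals. Then $Q$ is invariant under a dense set of dilations, and hence under all of them. ∎

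### 5.2 Identifying the two arcs

**Proposition 5.2.** *There is $\rho\in(-2,\kappa-2)$ such that, under $U_{0,\infty}$, the curve $\eta'$ is an $\mathrm{SLE}_\kappa(\kappa-4-\rho;\rho+2)$. Given $\eta'$, the chord $\eta$ is an $\mathrm{SLE}_\kappa(\rho;0)$ in $D$.*

*Proof.* Let $\sigma$ be the law of $R$, and put $Z(B)=\sigma(k_B)$. For a right hull $A\subset D\cup(0,\infty)$, put $B=f_D^{-1}(A)$. Splitting the Brownian loops according to whether they leave $D$ gives
$$k_A(P)=k_A(D)\,k_B(R).$$
Under $U_{0,\infty}^{\mathbb H\setminus A}$, the conditional law of $R$ given $D$ is $\sigma^{\mathbb H\setminus B}$, by Proposition 5.1. Conditioning both sides of (4.1) on $D$, we find that for almost every such $D$,
$$k_B\,\sigma=Z(B)\,\sigma^{\mathbb H\setminus B},\qquad Z(B)<\infty. \tag{5.2}$$

Fix one $D$ for which this holds for all polygonal $A$ in $D$. Every right hull is a decreasing limit of the corresponding hulls $B$, so (5.2) holds for all right hulls. It follows that $Z$ is dilation invariant and multiplicative under composition of the maps $\Phi_B$.

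We now find $Z$. Choose a bounded $F\ge0$ with $\sigma(F)>0$ that is Lipschitz for spherical Hausdorff distance and vanishes unless $R$ contains a fixed half-disc about $1$. Let $B$ be a Loewner hull of capacity $2s$ within distance $\delta$ of $1$. Away from $1$,
$$\Phi_B(z)=z+\frac{2s}{z-1}+2s+O(\delta s).$$
On the support of $F$, (3.1) gives $k_B=1-\frac{cs}6S_\cdot(1)+O(\delta s)$. Therefore
$$Z(B)=\frac{\sigma(Fk_B)}{\sigma^{\mathbb H\setminus B}(F)}=1+O(s),\qquad Z(B)=Z(B_s)+O(\delta s),$$
where $B_s$ is the vertical slit at $1$ of capacity $2s$.

Consider a Loewner chain of right hulls, and put $w_t=W_t-g_t(0)$. By multiplicativity and scaling, $\log Z(A_t)$ is Lipschitz. Wherever it is differentiable, its derivative is $w_t^{-2}\lim_{s\to0}s^{-1}\log Z(B_s)$. In particular this limit exists; call it $-2h$. Since $\partial_t\log\Phi_{A_t}'(0)=-2/w_t^2$, we get $Z(A)=\Phi_A'(0)^h$ for Loewner hulls, and then for all right hulls.

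Neither $R$ nor $D$ is all of $\mathbb H$. Thus (5.1) gives $f_P'(1)<f_R'(1)<1$. Since $P$ has exponent $1$, Lemma 4.2 shows that $0<h<1$. By the same lemma and (S2), $\sigma=\sigma_\rho$ for some $\rho\in(-2,\kappa-2)$.

Finally, apply Lemma 4.1 with $\nu$ the law of $f_R$. By (5.1) and independence, $\mathbb E\,p(f_D)=\mathbb E\,q(f_P)$. So the laws of $P$ and $R$ determine that of $D$. Fact (S3), with $\rho_1=\kappa-4-\rho$, identifies it. ∎

### 5.3 Changing the marked pocket

**Proposition 5.3.** *We have $\rho=0$ and $2<\kappa<4$. Almost surely every cluster has at least two contacts and is the filling of each of its loops.*

*Proof.* Put $\rho_1=\kappa-4-\rho$. If $\rho_1\ge\kappa/2-2$, then by (S1) no cluster has more than two contacts. This contradicts Lemma 2.5. Hence $\rho_1<\kappa/2-2$, and the contacts of $\eta'$ accumulate at both ends of the gap.

Thus a cluster with an isolated contact has no other contact. Lemma 2.5, applied to the class of clusters with an isolated contact, shows that there are none.

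To find $\rho$, we describe an excursion of $\eta'$ in two ways. For a curve with driving function $W$, put
$$\Theta=\lim_{\varepsilon\to0}\frac1{\log(1/\varepsilon)}\int_\varepsilon^{t_0}(W_t-W_0)\,t^{-3/2}\,dt.$$
This depends only on an arbitrarily short initial segment.

For $\mathrm{SLE}_\kappa(\rho;0)$ with force point $V_t$, the driving function is a function of Brownian motion that commutes with scaling. The ergodic theorem for Brownian scaling gives, almost surely,
$$\Theta=\mathbb EW_1=\rho m,\qquad m=\mathbb E\int_0^1\frac{dt}{W_t-V_t}\in(0,\infty).$$
For the mirror image of this curve, $\Theta=-\rho m$.

For these curves, $\Theta$ is unchanged by conformal maps that are analytic at the starting point and real on $\mathbb R$ near it. Indeed, $\Theta$ is scale invariant, so we may suppose that the map is $z+O(z^2)$. The usual change of coordinates in Loewner's equation gives
$$\tilde W_{s(t)}=W_t+O(t+W_t^2),\qquad s'(t)=1+O(t+|W_t|).$$
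Since $|W_t|\le t^{2/5}$ for small $t$, the two integrals differ by a bounded amount.

Consider an excursion of $\eta'$ from $(-\infty,0)$, starting at time $\tau$. It is the chord of a pocket $P'$ lying on its left.

*First description.* At positive times the right force point of $\eta'$ does not collide with the tip, so Girsanov's theorem removes it locally. The distance to the left force point is then a multiple of a Bessel process of dimension $d=1+2(\rho_1+2)/\kappa\in(1,2)$. Each excursion of this process starts like a Bessel process of dimension $4-d$ [PY], and
$$4-d=1+2(\rho+2)/\kappa.$$
Hence, after mapping out $\eta'[0,\tau]$, the excursion starts like an $\mathrm{SLE}_\kappa(\rho;0)$. Almost surely it has $\Theta=\rho m$.

*Second description.* The measure $U$ counts all pockets of all clusters. So an almost sure property of the marked pocket holds almost surely for every pocket. Let $D'$ be the domain associated with $(K,P')$ as in Section 5.1. We traverse the chord of $P'$ from the end of its gap to the beginning.

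The law $\sigma_\rho$ is invariant under $z\mapsto1/\bar z$, by Lemma 4.2 and the corresponding invariance of $\Phi_A'(0)$. By Proposition 5.2, a marked chord traversed in this direction is the mirror image of an $\mathrm{SLE}_\kappa(\rho;0)$. So, after uniformizing $D'$, our excursion has $\Theta=-\rho m$.

Near the starting point of the excursion, $D'$ agrees with the unbounded component of $\mathbb H\setminus\eta'[0,\tau]$. By Schwarz reflection, the two uniformizations differ by a map that is analytic there. Thus $\rho m=-\rho m$, and $\rho=0$. The inequalities $\rho<\kappa-2$ and $\rho_1<\kappa/2-2$ now give $2<\kappa<4$.

For the last claim, let $Y$ be the set of points of $(-\infty,0)$ whose image under $f_D$ lies on every loop of $K$. This relatively closed set is a function of $X$. It contains the non-empty set $f_D^{-1}(K\cap(-\infty,0))$, which is a function of $D$. By independence, $Y$ almost surely contains a deterministic point. By dilation invariance, $Y=(-\infty,0)$. So every loop of $K$ contains $\eta'$. Applying this to two different pockets shows that every loop of $K$ contains $\partial K$. ∎

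## 6 Uniqueness

**Proof of Theorem 2.1.** Each cluster has exactly one gap containing $\infty$, so $U$ determines $M$. By Propositions 5.2 and 5.3, the measure $M$, viewed as a measure on closed sets, is determined by $\kappa\in(2,4)$ and the constant $C$.

The outermost loops of $\mathrm{CLE}_{\kappa'}$ satisfy properties 1–4, by [She, Theorem 5.4] and [MS1, MS3]. Their outer boundaries are $\mathrm{SLE}_{16/\kappa'}$-type curves [MS1, ACSW], of dimension $1+2/\kappa'$ [Bef]. The cluster boundaries in Section 5 have dimension $1+\kappa/8$. Hence $\mathrm{CLE}_{\kappa'}$ has parameter $\kappa=16/\kappa'$. This also proves the uniqueness of $\kappa'$.

Let $\tilde\Gamma$ be the CLE with the same $\kappa$ as $\Gamma$. Then $M=\theta\tilde M$ and $C=\theta\tilde C$ for some $\theta>0$. The next argument is symmetric in the two ensembles, so assume that $\theta\le1$.

*The constant.* By Proposition 2.6, the $n$th factorial moment measure of the clusters is obtained by sampling one cluster from $M$, and then $n-1$ clusters meeting $\partial\mathbb H$ from independent copies in its pockets. By induction, it is determined by $M$ and is homogeneous of degree $n$ in $M$. By Lemma 2.4, these moments determine the law. So we may realize the clusters of $\Gamma$ by keeping each cluster of $\tilde\Gamma$ independently with probability $\theta$.

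Take disjoint compact intervals $I<J_1<J_2$. By (2.1), the expected number of pairs $(K,P)$ with $K\cap I=\emptyset$, $a\in J_1$ and $b\in J_2$ is
$$C\;\mathbb E\iint_{J_1\times J_2}\Pi_I(a,b)\,da\,db.$$
This number is linear in $M$. Hence $\mathbb E\iint\Pi_I=\mathbb E\iint\tilde\Pi_I$. In our coupling, $\Pi_I\ge\tilde\Pi_I$.

With positive probability, a cluster of $\tilde\Gamma$ meets both $I$ and the interval between $J_1$ and $J_2$. Then $\tilde\Pi_I=0$ on $J_1\times J_2$. If $\theta<1$, then with positive conditional probability we delete all of the finitely many clusters that join $I$ to the convex hull of $J_1\cup J_2$. In that case $\Pi_I>0$ on $J_1\times J_2$, a contradiction. So $\theta=1$, and the clusters of $\Gamma$ and $\tilde\Gamma$ have the same law.

*The remaining loops.* The clusters are Jordan discs with at least two contacts, so the components of their complement in $\mathbb H$ are Jordan domains. By renewal with $I=\partial\mathbb H$, these domains contain independent copies of $\Gamma$. Take the clusters of these copies, and iterate.

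This produces a family of Jordan discs with disjoint interiors, whose law is the same for $\Gamma$ and $\tilde\Gamma$. By Proposition 5.3, each disc is the filling of a loop.

A loop contained in none of the discs would surround a rational point that remains in a complementary component at every stage. But at each stage a fixed point is covered with the same positive conditional probability. So almost surely there is no such loop, and the discs are exactly the maximal fillings. ∎

The proof also shows that the boundaries of the maximal fillings of $\mathrm{CLE}_{\kappa'}$ are simple loops satisfying properties 1–4. Thus these properties do not determine $\Gamma$ itself.

**Corollary 6.1.** *Let $\Gamma$ be a Möbius invariant random collection of simple loops in $\overline{\mathbb H}$, other than $\partial\mathbb H$, with disjoint interiors. Suppose that $\Gamma$ is not almost surely empty, and that only finitely many loops have spherical diameter above any given $\varepsilon>0$.*

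*Suppose also that the following holds for every closed $A\subset\overline{\mathbb H}$ with $A\cup\partial\mathbb H$ connected. Given the loops meeting $A$, the other loops form independent copies of $\Gamma$ in the components left after removing $A$ and the fillings of those loops.*

*Then $\Gamma$ is either a $\mathrm{CLE}_\kappa$ with $\kappa\in(8/3,4]$, or the collection of boundaries of the maximal fillings of a $\mathrm{CLE}_{\kappa'}$ with $\kappa'\in(4,8)$.*

*Proof.* If some loop meets $\partial\mathbb H$ with positive probability, apply Theorem 2.1.

Otherwise, suppose that two loops touch. Some rational polygonal path $A$ starting on $\partial\mathbb H$ meets the first loop and avoids the second. The second loop then belongs to the copy of $\Gamma$ in a remaining component, and touches the boundary of that component. This has probability zero. So the loops are disjoint and avoid $\partial\mathbb H$, and the theorem of [SW] recalled in Section 1.1 applies. ∎

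## 7 Open problems

Theorem 2.1 leaves open what a loop does inside its outer boundary.

**Problem 7.1.** Is there a natural additional hypothesis, involving neither SLE nor partly explored loops, that singles out $\mathrm{CLE}_{\kappa'}$ itself?

Section 3 uses boundary contacts to obtain a finite intensity, but it does not otherwise depend on how the loops touch.

**Problem 7.2.** Can that argument be applied to the pinned loop measure of [SW], so as to treat the whole range $8/3<\kappa<8$ at once?
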